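\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\Pibot}{\Pi_{\bot}}
\newcommand{\ddt}{\tfrac{d}{dt}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{hypo}{Hypothesis}
\newtheorem*{hypostar}{Hypothesis 2$^*$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A Short Proof of Yang's Invariant Manifold Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~G.~Yang showed that pointwise inequalities on the derivative of a vector field force a positively invariant set with full projection to be the graph of a $C^r$ function. We give a short, self-contained proof under the same hypotheses and with the same conclusions. One differential inequality for a quadratic form shows that the set is a Lipschitz graph and that its difference quotients have only one cluster value. This yields $C^1$ smoothness without constructing a candidate tangent bundle, and without a fixed point theorem or a topological argument. Higher smoothness follows by induction from a single Riccati equation.
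\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $x=(a,z)\in\RR^n\times\RR^m$ evolve according to
\begin{equation}\label{sys}
\dot a=f(a,z)\,,\qquad \dot z=g(a,z)\,,
\end{equation}
which we also write as $\dot x=F(x)$. The theory of Fenichel \cite{Fe71} and of Hirsch, Pugh, and Shub \cite{HPS77} derives the persistence and smoothness of an invariant manifold from growth rates of the linearized flow along it. Yang \cite{Ya09} gave a version whose rate conditions are explicit inequalities on $DF$. The rates may vary from point to point, the manifold need not be compact, and no unperturbed system is required.

The purpose of this paper is to give a simpler proof of Yang's theorem. Besides calculus, we use only the basic facts about the local flow $\Phi_t$ of a $C^1$ vector field: solutions are unique, $\Phi_t$ is $C^1$ on an open domain, and $D\Phi_t(x)$ is the fundamental matrix of the variational equation
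\begin{equation}\label{vari}
\dot v=DF(\Phi_t(x))\,v\,.
\end{equation}

\subsection{Main Results}

The three theorems below are those of \cite{Ya09}, with the same numbering. Norms are Euclidean norms and the operator norms they induce. We put
\[
\CL(a,z):=\|a\|^2-\|z\|^2\,,\qquad \Pibot(a,z):=z\,.
\]
A set is \emph{positively invariant} if each solution starting in it exists and remains in it for all $t\ge0$. A map is $C^r_b$ if it is $C^r$ and its derivatives of orders $1,\dots,r$ are bounded; the map itself may be unbounded. We call continuous functions $\alpha>0$ and $\ell\ge0$ \emph{rates} for \eqref{sys} on an open set if, at each point $x$ of that set,
\begin{equation}\label{rates}
\langle \xi,D_af(x)\,\xi\rangle\ge\alpha(x)\|\xi\|^2\,,\qquad
\langle \zeta,D_zg(x)\,\zeta\rangle\le\ell(x)\|\zeta\|^2
\end{equation}
for all $\xi\in\RR^n$ and $\zeta\in\RR^m$.

\begin{hypo}\label{H1}
The set $U\subset\RR^n\times\RR^m$ is open and convex. For some $d>0$, any two points $x=(a,z)$ and $x'=(a',z')$ of $U$ with $\CL(x'-x)\ge0$ satisfy $\|a'-a\|\le d$ and $\|z'-z\|\le d$.
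\end{hypo}

\begin{hypo}\label{H2}
On $U$, the field $F$ is $C^1$ and has rates $\alpha,\ell$ satisfying, for a constant $c_1>0$,
\begin{equation}\label{gap1}
\alpha\ge\ell+\|D_zf\|+\|D_ag\|+c_1\,.
\end{equation}
\end{hypo}

\begin{hypo}\label{H3}
The set $\Gamma\subset U$ is positively invariant, and $\Pibot(\Gamma)=\Pibot(U)$.
\end{hypo}

\begin{thm}\label{thm1}
Under Hypotheses \ref{H1}, \ref{H2}, and \ref{H3}, every positively invariant subset of $U$ lies in $\Gamma$, and $\Gamma=\{(h(z),z):z\in K\}$ for a $C^1$ function $h$ from $K:=\Pibot(U)$ to $\RR^n$. This function satisfies $\|h(z')-h(z)\|<\|z'-z\|$ for distinct $z,z'\in K$, and $\|Dh(z)\|<1$ for every $z\in K$.
\end{thm}

The second theorem starts from a $C^1$ graph and does not require \eqref{gap1}.

\begin{hypo}\label{H4}
The set $K_0\subseteq\RR^m$ is open and convex, and $h_0:K_0\to\RR^n$ is a $C^1$ function with $\|Dh_0\|<\eta$ at every point, where $\eta>0$ is a constant.
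\end{hypo}

\begin{hypo}\label{H5}
On an open neighborhood $U_0$ of the graph of $h_0$, the field $F$ is $C^r_b$ and has rates $\alpha,\ell$ satisfying, for a constant $c_r>0$,
\begin{equation}\label{gapr}
\alpha\ge r\ell+(r+1)\eta\|D_ag\|+c_r\,.
\end{equation}
\end{hypo}

\begin{thm}\label{thm2}
Let $r\ge2$. Under Hypotheses \ref{H4} and \ref{H5}, if the graph $\{(h_0(z),z):z\in K_0\}$ is positively invariant, then $h_0$ is $C^r_b$.
\end{thm}

The $C^r$ invariant manifold theorem combines these two statements.

\begin{hypostar}
Hypothesis \ref{H2} holds, $F$ is $C^r_b$ on $U$ with $r\ge2$, and the same rates satisfy \eqref{gapr} on $U$ with $\eta=1$ and some $c_r>0$.
\end{hypostar}

\begin{thm}\label{thm3}
Under Hypotheses \ref{H1}, 2$^*$, and \ref{H3}, all conclusions of Theorem \ref{thm1} hold, and $h$ is $C^r_b$.
\end{thm}

Indeed, $K$ is open and convex because $U$ is, so Theorem \ref{thm2} applies to the function $h$ of Theorem \ref{thm1}, with $K_0=K$, $U_0=U$, and $\eta=1$.

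Geometric proofs of $C^1$ smoothness usually begin by producing the tangent spaces. Yang, whose use of cones builds on McGehee \cite{McG73} and Jones \cite{Jo95}, considers the vectors at $x\in\Gamma$ that stay in $\{\CL\le0\}$ under \eqref{vari}. He proves in turn that they form a linear subspace, that this subspace has dimension $m$ (by Wa\.zewski's principle and the no-retraction theorem), that it depends continuously on $x$, and that it is tangent to $\Gamma$. The shortest earlier argument known to us is that of Berger and Bounemoura \cite{BB13}, for diffeomorphisms near a compact submanifold. It needs the same four facts. The first two are quoted from the theory of cone fields \cite{Ne04}, continuity is proved in the Grassmannian, and tangency comes from a criterion on tangent cones. Huang, Li, and Wang \cite{HLW26} adapt that argument to a model problem, working directly with difference quotients.

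Our proof replaces the four facts by one: two solutions of \eqref{vari} that stay in $\{\CL\le0\}$ and have the same initial $z$-component coincide. We apply it to limits of secants of $\Gamma$ in which \emph{both} endpoints move. The directional derivatives of $h$ then exist and are continuous for the same reason, and their linearity in the direction is a consequence.

The ingredients have precedents. Inequality \eqref{cone} below was used with a constant exponent by Smith \cite{Sm86}. With a variable exponent it is, up to time reversal, the strong cone condition of Kostianko and Zelik \cite{KZ15}, and Anikushin \cite{An20} develops a general $C^1$ theory from its integrated form. Lemma \ref{lem:two} is a special case of the subspace property in \cite{Ya09}. Its proof is a differential version of the observation, underlying \cite{Sm86,An20}, that staying in the cone amounts to a weighted $L^2$ bound. Limits of two-point secants form Bouligand's paratingent cone, which Arnaud has used to study the regularity of graphs in Hamiltonian dynamics; see, e.g., \cite{Ar11}.

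For higher smoothness, Yang builds a new system, with its own domain, scaling, and rates, for each derivative of $h_0$. Capi\'nski and Zgliczy\'nski \cite{CZ15} instead use cones of higher order, and obtain $C^k$ manifolds for $C^{k+1}$ maps. We keep the first of Yang's systems, a Riccati equation, together with his estimates and his idea of rescaling, and we prove what we need about it. The other systems become unnecessary once the induction is carried out on Theorem \ref{thm2} itself. This way of organizing the induction goes back to the Grassmann bundle argument of \cite{HPS77}, which is recalled in \cite{BB13}.

\subsection{Organization}

Section \ref{sec:C1} proves Theorem \ref{thm1}. Section \ref{sec:Cr} deduces Theorem \ref{thm2} from it.

\section{Proof of Theorem \ref{thm1}}\label{sec:C1}

Hypotheses \ref{H1}, \ref{H2}, and \ref{H3} are in force throughout this section.

\subsection{The Existence of $h$ and Its Lipschitz Bound}

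We first condense Hypothesis \ref{H2} into one inequality, valid both for secants and for tangent vectors.

\begin{lem}\label{lem:cone}
Let $v(t)$ be either the difference of two solutions of \eqref{sys} in $U$, or a solution of \eqref{vari} along a trajectory in $U$. Then
\begin{equation}\label{cone}
\ddt\CL(v)\ge\lambda(t)\,\CL(v)+c_1\|v\|^2
\end{equation}
for a continuous function $\lambda\ge c_1$. In the second case $\lambda$ depends only on the trajectory, and not on $v$.
\end{lem}

\begin{proof}
Put $b:=\|D_zf\|+\|D_ag\|$ and $\mu:=2\ell+b+c_1\ge c_1$. Then $2\ell+b=\mu-c_1$, and $2\alpha-b\ge\mu+c_1$ by \eqref{gap1}. For $x\in U$ and any vector $v=(\xi,\zeta)$, \eqref{rates} gives
\begin{align*}
D\CL(v)\,DF(x)\,v
&\ge2\alpha\|\xi\|^2-2b\|\xi\|\|\zeta\|-2\ell\|\zeta\|^2\\
&\ge(2\alpha-b)\|\xi\|^2-(2\ell+b)\|\zeta\|^2
\ge\mu(x)\,\CL(v)+c_1\|v\|^2\,.
\end{align*}
For a solution of \eqref{vari}, this is \eqref{cone} with $\lambda(t)=\mu(\Phi_t(x))$. If $x(t)$ and $x(t)+v(t)$ solve \eqref{sys}, then $\dot v=\int_0^1DF(x+\theta v)\,v\,d\theta$ because $U$ is convex. Averaging over $\theta$ gives \eqref{cone} with $\lambda=\int_0^1\mu(x+\theta v)\,d\theta$.
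\end{proof}

\begin{lem}\label{lem:lip}
If the solutions through two distinct points $x,x'$ remain in $U$ for all $t\ge0$, then $\CL(x'-x)<0$.
\end{lem}

\begin{proof}
Let $v(t):=\Phi_t(x')-\Phi_t(x)\neq0$. By \eqref{cone}, $\exp(-\int_0^t\lambda)\,\CL(v(t))$ is strictly increasing. If $\CL(v(0))\ge0$, it is at least some $\kappa>0$ for $t\ge1$, so that $\CL(v(t))\ge\kappa e^{c_1t}\to\infty$. But $\CL(v(t))\le d^2$ by Hypothesis \ref{H1}.
\end{proof}

Let $x$ lie in a positively invariant subset of $U$. By Hypothesis \ref{H3}, some $x'\in\Gamma$ has the same $z$-component as $x$. Every such $x'$ satisfies $\CL(x'-x)\ge0$ and hence equals $x$. Thus $\Gamma$ contains every positively invariant subset of $U$, and it is the graph of a function $h$ on the open set $K$. For two points of this graph, Lemma \ref{lem:lip} reads
\begin{equation}\label{lip}
\|h(z')-h(z)\|<\|z'-z\|\qquad(z\ne z')\,.
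\end{equation}

\subsection{The Continuous Differentiability of $h$}

Fix $x=(h(z),z)\in\Gamma$. Call a solution $v$ of \eqref{vari} \emph{trapped} if $\CL(v(t))\le0$ for all $t\ge0$.

\begin{lem}\label{lem:two}
If $v_1$ and $v_2$ are trapped, then $\CL(v_1(0)-v_2(0))\le0$.
\end{lem}

\begin{proof}
Put $P:=\CL(v_1-v_2)$ and $N:=-\CL(v_1)-\CL(v_2)\ge0$. Apply \eqref{cone} to $v_1-v_2$, $v_1$, and $v_2$. Since $P\le2\|v_1\|^2+2\|v_2\|^2$, we get
\[
\dot P\ge\lambda P\,,\qquad \dot N\le\lambda N-\tfrac12c_1P\,.
\]
If $P(0)>0$, then $P$ stays positive, and for all $t\ge0$,
\[
\frac{d}{dt}\,\frac NP=\frac{\dot N}{P}-\frac NP\,\frac{\dot P}{P}\le-\frac{c_1}{2}\,.
\]
This is impossible, because $N/P\ge0$.
\end{proof}

Now fix $\zeta\in\RR^m$. For $(y,s)$ near $(z,0)$ with $s\neq0$, consider
\[
q(y,s):=\frac{h(y+s\zeta)-h(y)}{s}\,,
\]
which is bounded by \eqref{lip}. Let $\xi$ be any cluster value of $q$ at $(z,0)$, say $q(y_k,s_k)\to\xi$ with $(y_k,s_k)\to(z,0)$. Let $x_k$ and $x_k'$ be the points of $\Gamma$ over $y_k$ and $y_k+s_k\zeta$. Both tend to $x$, and $(x_k'-x_k)/s_k\to(\xi,\zeta)$. For each fixed $t\ge0$, the map $\Phi_t$ is $C^1$ on a ball around $x$, so
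\[
\frac{\Phi_t(x_k')-\Phi_t(x_k)}{s_k}
=\int_0^1D\Phi_t\big(x_k+\theta(x_k'-x_k)\big)\,\frac{x_k'-x_k}{s_k}\,d\theta
\]
for large $k$, and this tends to $v(t):=D\Phi_t(x)(\xi,\zeta)$. The points $\Phi_t(x_k)$ and $\Phi_t(x'_k)$ lie in $\Gamma$, so $\CL$ is nonpositive on the left-hand side by \eqref{lip}. Hence $v$ is trapped.

If $\xi_1$ and $\xi_2$ are two cluster values, Lemma \ref{lem:two} now gives
\[
\|\xi_1-\xi_2\|^2=\CL\big((\xi_1,\zeta)-(\xi_2,\zeta)\big)\le0\,.
\]
Being bounded with a single cluster value $\xi$, the quotient $q(y,s)$ converges to $\xi$ as $(y,s)\to(z,0)$. Taking $y=z$ shows that the directional derivative $\partial_\zeta h(z)$ exists and equals $\xi$. As $z$ was arbitrary, $\partial_\zeta h$ exists throughout $K$. Given $\varepsilon>0$, we have $\|q(y,s)-\partial_\zeta h(z)\|\le\varepsilon$ for $(y,s)$ near $(z,0)$, and letting $s\to0$ gives $\|\partial_\zeta h(y)-\partial_\zeta h(z)\|\le\varepsilon$ for $y$ near $z$. All directional derivatives of $h$ are therefore continuous, and $h$ is $C^1$.

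Finally, let $\|\zeta\|=1$. The solution with $v(0)=(Dh(z)\zeta,\zeta)$ is trapped. If $\CL(v(0))$ were zero, \eqref{cone} would make $\CL(v(t))$ positive for small $t>0$. Hence $\|Dh(z)\zeta\|<1$, and $\|Dh(z)\|<1$ by compactness of the unit sphere. Theorem \ref{thm1} is proved. \qed

\section{Proof of Theorem \ref{thm2}}\label{sec:Cr}

Assume the hypotheses of Theorem \ref{thm2}. We show that the graph of $Dh_0$ is positively invariant for a system that satisfies the same kind of hypotheses, with $r-1$ in place of $r$.

\subsection{The Riccati System for $Dh_0$}

Write $A,B,C,E$ for $D_af,D_zf,D_ag,D_zg$ evaluated at $(h_0(z),z)$, and regard $\alpha$ and $\ell$ as functions of $z\in K_0$ in the same way. Let $J$ be the set of real $n\times m$ matrices of operator norm less than $\eta$. On $J\times K_0$, consider
\begin{equation}\label{ric}
\begin{split}
\dot V&=G(V,z):=AV+B-V(CV+E)\,,\\
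\dot z&=\gamma(z):=g(h_0(z),z)\,.
\end{split}
\end{equation}
This has the form \eqref{sys}, with $V$ in the role of $a$. Note that $D_V\gamma=0$.

\begin{lem}\label{lem:inv}
The graph of $Dh_0:K_0\to J$ is positively invariant for \eqref{ric}.
\end{lem}

\begin{proof}
Let $\phi_t$ be the flow of the $C^1$ field $\gamma$. Since the graph of $h_0$ is positively invariant, $\phi_t$ maps $K_0$ into itself for $t\ge0$, and
\[
\Phi_t(h_0(z),z)=\big(h_0(\phi_t(z)),\phi_t(z)\big)\,.
\]
Put $V(t):=Dh_0(\phi_t(z))$ and $Z(t):=D\phi_t(z)$. Differentiating the identity in $z$ shows that the matrix with blocks $VZ$ and $Z$ solves \eqref{vari}, that is,
\[
\ddt(VZ)=(AV+B)Z\,,\qquad \dot Z=(CV+E)Z\,,
\]
with coefficients evaluated at $\phi_t(z)$. As $Z$ is invertible, $V=(VZ)Z^{-1}$ is differentiable in $t$, and $\dot V=AV+B-V(CV+E)$.
\end{proof}

We give the space of matrices the inner product $\sigma^2\tr(V^TW)$, where $\sigma>0$. In other words, we identify it with $\RR^{nm}$ through the coordinates $\sigma V_{ij}$. The set of matrices $J$ does not depend on $\sigma$.

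\begin{lem}\label{lem:rates}
Suppose that $h_0$ is $C^{r-1}_b$. Then, on $J\times K_0$, the field $(G,\gamma)$ is $C^{r-1}_b$ and has the rates
\[
\hat\alpha:=\alpha-\ell-2\eta\|C\|\,,\qquad \hat\ell:=\ell+\eta\|C\|\,.
\]
For small $\sigma$, they satisfy
\begin{equation}\label{newgap}
\hat\alpha\ge(r-1)\hat\ell+c_r\,,\qquad
\hat\alpha\ge\hat\ell+\|D_zG\|+\tfrac12c_r\,.
\end{equation}
\end{lem}

\begin{proof}
By the chain rule, $\gamma$ is $C^{r-1}_b$, and $A,B,C,E$ are bounded and $C^{r-1}_b$. Since $G$ is a polynomial in $V$ with these coefficients and $J$ is bounded, $G$ is $C^{r-1}_b$.

The functions $\hat\alpha$ and $\hat\ell\ge0$ are continuous. The first inequality in \eqref{newgap} is a rearrangement of \eqref{gapr}, and it shows that $\hat\alpha>0$. The finite number $\sup\|D_zG\|$ is proportional to $\sigma$, so it is at most $c_r/2$ for small $\sigma$. Since $r\ge2$, the second inequality follows from the first.

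It remains to check \eqref{rates}. We have
\[
D_VG(V,z)\,W=(A-VC)W-W(E+CV)\,,\qquad D\gamma=E+C\,Dh_0\,,
\]
and, for $V\in J$,
\[
\langle\xi,(A-VC)\xi\rangle\ge(\alpha-\eta\|C\|)\|\xi\|^2\,,\qquad
\langle\zeta,(E+CV)\zeta\rangle\le\hat\ell\,\|\zeta\|^2\,.
\]
The second estimate, with $V=Dh_0(z)$, is the required bound for $D\gamma$. Summing the first estimate over the columns of $W$ and the second over the rows of $W$, and subtracting, we obtain
\[
\tr\big(W^T\,D_VG(V,z)\,W\big)\ge(\alpha-\eta\|C\|-\hat\ell\,)\tr(W^TW)=\hat\alpha\tr(W^TW)\,.
\]
Multiplication by $\sigma^2$ gives the required bound for $D_VG$.
\end{proof}

\subsection{The Induction on $r$}

We prove Theorem \ref{thm2} by induction on $r\ge1$, for all systems and all dimensions at once. For $r=1$ the conclusion is part of Hypothesis \ref{H4}. Let $r\ge2$, and assume the theorem for $r-1$.

Hypothesis \ref{H5} for $r$ implies the same hypothesis for $r-1$, because $\ell\ge0$. So $h_0$ is $C^{r-1}_b$, and Lemma \ref{lem:rates} applies. Fix $\sigma$ as in that lemma.

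The domain $J\times K_0$ satisfies Hypothesis \ref{H1}, since it is open and convex and $J$ is bounded. System \eqref{ric} satisfies Hypothesis \ref{H2} there, by $D_V\gamma=0$ and the second inequality in \eqref{newgap}. The graph of $Dh_0$ satisfies Hypothesis \ref{H3} by Lemma \ref{lem:inv}. By Theorem \ref{thm1}, $Dh_0$ is $C^1$ and its derivative has norm less than $1$.

Thus $Dh_0$ satisfies Hypothesis \ref{H4}, with the constant $1$. By $D_V\gamma=0$ and the first inequality in \eqref{newgap}, system \eqref{ric} satisfies Hypothesis \ref{H5} on $J\times K_0$ with $r-1$ in place of $r$. A second use of the induction hypothesis, now for \eqref{ric}, shows that $Dh_0$ is $C^{r-1}_b$. Since $Dh_0$ is also bounded, $h_0$ is $C^r_b$. This proves Theorem \ref{thm2}, and with it Theorem \ref{thm3}. \qed

\end{document}
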